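# Heavy-Tailed Density Estimation with Calibrated Tail Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** A main reason to fit the bulk and the tail of a heavy-tailed density in one Bayesian model is that uncertainty about the threshold then passes into the credible intervals. We ask whether these intervals are valid. For a generalized Pareto tail above an unknown threshold, joined to a nonparametric bulk with independent cells, they are not. The posterior is consistent, yet the coverage of its intervals for the tail index and for extreme quantiles tends to zero. We then construct a prior, free of the sample size, whose intervals have asymptotically exact coverage. It separates the data that select the threshold from the data that estimate the tail. Its posterior obeys a Bernstein–von Mises theorem uniformly over broad classes of second order tails, with no condition on the bulk. The tail index interval is within a logarithmic factor of the shortest possible. We also find the separation at which coverage jumps from zero to its nominal level.

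*Keywords:* Bernstein–von Mises theorem, frequentist coverage, extreme quantiles, extreme value mixture models, threshold selection.

## 1 Introduction

Heavy-tailed models are often fitted in order to say something about values larger than any yet observed. Such statements rest on few data points, so the interval around an estimate matters as much as the estimate. For a density $f$ on $(0,\infty)$ with survival function $\bar F$, the usual targets are the tail index $\alpha_+(f)=-\lim_{y\to\infty}\log\bar F(y)/\log y$ and the quantiles $\bar Q_f(p)=\bar F^{-1}(p)$ at levels $p$ of order $1/n$ or smaller.

Peaks-over-threshold methods fit a Pareto or generalized Pareto distribution (GPD) to the largest observations; Belzile and Davison (2026) review the choice of threshold. The resulting Bayesian intervals are known to be valid along deterministic thresholds high enough to make the bias negligible (Dombry et al., 2023). Which thresholds qualify depends on the unknown distribution. Data-driven thresholds attain optimal estimation rates (Carpentier and Kim, 2015; Boucheron and Thomas, 2015), but a rate does not provide an interval. Indeed, intervals cannot be both uniformly valid and adaptive over the full classes of Hall and Welsh (1984), so some restriction on the tail is needed (Carpentier and Kim, 2014). A recent preprint (arXiv:2612.08077) obtains frequentist confidence sets by projecting out a bias of power form.

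A Bayesian model for the whole density promises to remove the choice altogether. Extreme value mixture models attach a GPD to a bulk model and average over the point of attachment (Behrens et al., 2004; Tancredi et al., 2006; MacDonald et al., 2011; do Nascimento et al., 2012). Li et al. (2019) show that ordinary kernel mixtures often fail to learn the tail index at all. Tokdar et al. (2022) transform a GPD by a logistic Gaussian process, obtain posterior contraction rates for the density and the tail index, and argue that joint estimation improves the assessment of uncertainty. Their evidence on this last point is numerical, and for half-$t$ data the coverage of their 95% intervals falls as low as 56%. We know of no coverage theorem for any of these models.

We give a negative and a positive answer. Theorem 2 shows that averaging over the threshold does not account for threshold error. For a large family of bulk and threshold priors, the posterior ends up entirely on one side of the true tail index, and of every extreme quantile. Theorem 3 shows that a small structural change gives exact coverage. We insert a *guard* between the bulk and the tail: a Pareto segment with its own exponent, whose length grows slowly with the threshold. The posterior chooses the threshold by testing the guard, and estimates the tail from the observations beyond it. No undersmoothing step or inflation factor is applied to the posterior.

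Several ideas behind these results have precedents. Undersmoothing after adaptive selection, under a self-similarity condition, is the device of Picard and Tribouley (2000) and Giné and Nickl (2010). Rivoirard and Rousseau (2012) and Castillo and Rousseau (2015) show that Bayesian model selection can bias the posterior of a functional. Szabó et al. (2015) and Rousseau and Szabó (2020) obtain coverage by inflating credible sets. A tail model with two segments of different shape appears in Wadsworth and Tawn (2012). The new points here are that a fixed prior can do the undersmoothing, and that its posterior selects a single threshold which is asymptotically independent of the standardized estimation error.

## 2 Estimation model

### 2.1 Tail index expression

Let $Y_1,\dots,Y_n$ be independent draws from a density $f^*$ with tail index $\alpha>0$ and quantiles $\bar Q(p)$. We work with $X_i=\log Y_i$. Write $S$ for its survival function and
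$$h(x)=-S'(x)/S(x)=\alpha+a(x)$$
for its hazard rate. The corresponding functions for a generic density $f$ are $S_f$ and $h_f$. The function $a$ measures the departure from a Pareto tail. The standard second order condition, in von Mises form, is the following.

**(S)** For large $x$, $a(x)$ is nonzero and of one sign. For some $\beta>0$, $a(x+v)/a(x)\to e^{-\beta v}$ for every $v$ as $x\to\infty$.

Examples are the half-$t$ ($\beta=2$), the Fréchet ($\beta=\alpha$), the GPD with location zero ($\beta=1$) and the Burr laws.

For uniform statements we use a weaker condition, which needs no limiting exponent. Fix $\underline\alpha,\underline\beta>0$, an integer $x_0\ge1$ and $K>1$. Let $\mathcal F$ consist of the densities with $\underline\alpha\le\alpha\le K$, $S(x_0)\ge1/K$, $1/K\le|a(x_0)|\le K$, and
$$\frac1K\le\frac{a(x+v)}{a(x)}\le K,\qquad \frac{a(x+1)}{a(x)}\le e^{-\underline\beta}\qquad(x\ge x_0,\ 0\le v\le1).\tag{1}$$
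The shape of the density below $e^{x_0}$ is arbitrary. Throughout, $c$ and $C$ are positive constants that may change from line to line.

**Lemma 1.** *If $f^*$ satisfies (S), $\underline\alpha\le\alpha$ and $\underline\beta<\beta$, then $f^*\in\mathcal F$ once $x_0$ and then $K$ are taken large. Uniformly over $f^*\in\mathcal F$, $x\ge x_0$ and $v\ge0$,*
$$ce^{-Cv}\le\frac{a(x+v)}{a(x)}\le Ce^{-\underline\beta v},\qquad \frac{S(x+v)}{S(x)}=\exp\{-\alpha v+O(|a(x)|)\}.$$

*Proof.* The convergence in (S) is uniform in $v\in[0,1]$ (Bingham et al., 1987, Theorem 1.5.2), which gives the first claim. The bounds on $a$ follow by iterating (1). They imply $\int_x^\infty|a|\le C|a(x)|$, and the last formula follows by integrating the hazard. ∎

Two functions recur below:
$$k(x)=nS(x),\qquad r(x)=k(x)\,a(x)^2 .$$
The first is the expected number of exceedances of $x$. The second is the order of the ratio of squared bias to variance in a Pareto fit above $x$.

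### 2.2 Two priors

Both priors begin by drawing a threshold $u\ge1$, on the log scale, from a distribution $\pi$. We assume:

**(T)** $\pi([j,j+\epsilon])\ge\epsilon e^{-Cj}$ for all integers $j\ge1$ and $0<\epsilon\le1$.

Geometric and shifted exponential distributions qualify.

The integers cut $(-\infty,u)$ into cells $B_0=(-\infty,1)$ and $B_j=[j,j+1)$, the last cell being shorter when $u$ is not an integer. Each cell receives two quantities. One is the probability $q_j$ of passing the cell given that it is reached, with a uniform prior. The other is the conditional density $\psi_j$ within the cell, with a prior $\Pi_j$ that charges strictly positive densities. For instance, $\Pi_j$ may be a logistic Gaussian process. All these quantities are independent of one another and of the tail parameters. Only the prior on a short last cell may depend on $u$.

*The spliced prior* places a GPD above the threshold:
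$$h_f(u+v)=h_\theta(v):=\frac{\theta_1}{1+\theta_2e^{-v}},\qquad v\ge0.$$
The excess $Y-e^u$ then has shape $1/\theta_1$ and scale $e^u(1+\theta_2)/\theta_1$, and $\alpha_+(f)=\theta_1$. The parameter $\theta$ has a positive continuous density on a compact rectangle $\Theta\subset(0,\infty)\times(-1,\infty)$.

*The guarded prior* takes $u$ to be an integer. It uses a fixed nondecreasing sequence of positive integers $L(u)\to\infty$ with $L(u)=o(u)$. With $t=t(u)=u+L(u)$,
$$h_f=\vartheta\ \text{ on }[u,t),\qquad h_f=\theta\ \text{ on }[t,\infty),$$
where $\vartheta$ and $\theta$ are independent standard exponential variables. Here $\alpha_+(f)=\theta$, and $[u,t)$ is the guard. For this prior we ask that the bulk cells allow Pareto shapes:

**(P)** For $j\ge1$, $\Pi_j$ is a mixture giving weight at least $c$ to the law of the density proportional to $e^{-\gamma x}$ on $B_j$, with $\gamma$ standard exponential.

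The rest of $\Pi_j$ is unrestricted.

### 2.3 Posterior computation

Let $R(x)=\#\{i:X_i\ge x\}$, and let $R_j,R_{j+1}$ be its values at the two ends of cell $j$. The likelihood factorizes over consecutive intervals. Cell $j$ contributes the marginal likelihood
$$m_j=\frac{R_{j+1}!\,(R_j-R_{j+1})!}{(R_j+1)!}\int\prod_{X_i\in B_j}\psi(X_i)\,\Pi_j(d\psi).\tag{2}$$
Given $u$ and the data, the $q_j$ are independent $\mathrm{Be}(R_{j+1}+1,R_j-R_{j+1}+1)$ variables.

For an interval $I$, let $N_I$ be the number of $X_i$ in $I$, and let $E_I=\int_IR(x)\,dx$. A constant hazard $\theta$ on $I$ has log likelihood $\ell_I(\theta)=N_I\log\theta-\theta E_I$. Under a standard exponential prior its posterior is $\mathrm{Ga}(N_I+1,E_I+1)$, and its marginal likelihood is $m(I)=N_I!/(1+E_I)^{N_I+1}$.

For either prior, write $w(u)$ for the marginal likelihood given $u$, so that the posterior of $u$ is proportional to $w(u)\pi(du)$. Under the guarded prior,
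$$w(u)=m([u,t))\,m([t,\infty))\prod_{j<u}m_j,\tag{3}$$
and the posterior of the tail index is an explicit mixture of gamma distributions.

## 3 Asymptotic properties

Credible intervals are equal-tailed, with a fixed level $\tau\in(0,1)$. Extreme quantiles are those with $0<p\le p_n$, where $\log(np_n)=o(\log n)$. Convergence in probability, $O_P$ and $o_P$ refer to the joint law of the data and a posterior draw.

### 3.1 Coverage under the spliced prior

**Theorem 2.** *Let $f^*$ satisfy (S) with $\beta\ne1$, and use the spliced prior with (T). Suppose that $(\alpha,0)$ is interior to $\Theta$, and that for each $j\ge1$ the true conditional density on $B_j$ is in the Kullback–Leibler support of $\Pi_j$. Then, in probability, $u\to\infty$ and*
$$\frac{\alpha_+(f)-\alpha}{a(u)}\to\kappa:=\frac{\alpha(\alpha+1)(1-\beta)}{(\alpha+\beta)(\alpha+\beta+1)}\ne0 .$$
*With probability tending to one, the credible intervals for $\alpha$ and for all extreme quantiles miss their targets.*

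*If $\pi$ is any distribution on the positive integers with unbounded support, the same conclusions hold along a subsequence of sample sizes, whether or not (T) holds.*

A proof is given in Appendix B. The mechanism is simple. Raising the threshold by one cell lowers the marginal likelihood by a power of $n$, because a further parameter must be fitted. The misfit that it removes is worth only a factor $e^{O(r(u))}$. The posterior therefore stops while $r(u)$ is still of order at least $\log n$, and at that point the bias is at least of order $\sqrt{\log n}$ posterior standard deviations.

For the half-$t$ density, $a<0$ and $\kappa<0$, so the heaviness of the tail is underestimated. Tokdar et al. (2022) observe an error in the same direction, although Theorem 2 does not cover their prior.

### 3.2 Coverage under the guarded prior

Let $\hat u$ be the posterior mode of $u$, and put
$$\hat t=t(\hat u),\qquad \hat k=R(\hat t),\qquad \hat\alpha=\hat k\Big/\sum_i(X_i-\hat t)_+ .$$
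Thus $1/\hat\alpha$ is the Hill (1975) estimator at the end of the guard. As a benchmark for length we take
$$\epsilon_n=\inf_{x\ge x_0}\{|a(x)|+k(x)^{-1/2}\},$$
the best balance of bias and noise available to someone who knows $f^*$.

**Theorem 3.** *Use the guarded prior with (T) and (P), and suppose that*
$$u\,e^{-(\underline\alpha+2\underline\beta)L(u)}\to0\quad\text{as }u\to\infty.\tag{4}$$
*Then the following hold uniformly over $f^*\in\mathcal F$.*

*(a) The posterior probability of $\{u=\hat u\}$ tends to one, and the total variation distance between the posterior of $\alpha_+(f)$ and $N(\hat\alpha,\hat\alpha^2/\hat k)$ tends to zero, both in probability.*

*(b) $\hat k^{1/2}(\hat\alpha-\alpha)/\alpha$ converges in law to $N(0,1)$.*

*(c) The coverage of the credible interval for $\alpha$ tends to $\tau$. So does the coverage of the interval for any extreme quantile, and so does the probability that all these intervals cover simultaneously.*

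*(d) With probability tending to one, $\hat u\asymp\log n$ and $\hat k^{-1/2}\le Ce^{\alpha L(\hat u)/2}\epsilon_n$.*

*Conversely, if $f^*$ satisfies (S) and $L(u)=1+\lfloor\lambda\log u\rfloor$ with $0<\lambda<1/(\alpha+2\beta)$, then the coverages in (c) tend to zero.*

A proof is given in Appendix C. The posterior again stops where $r(u)\asymp\log n$, but now the misfit it tolerates belongs to the guard. Beyond the guard, $r(t)\to0$.

Removing the bias is not enough for exact coverage. The posterior must also avoid mixing several thresholds, and its choice must not depend on the estimation error. Both facts come from one observation. The log odds between competing thresholds fluctuate on the scale $\sqrt{\log n}$, and these fluctuations are generated by data below the tail.

With $L(u)=1+\lfloor\lambda\log u\rfloor$, Lemma 1 and Theorem 3 give a sharp transition at every density satisfying (S). Coverage tends to $\tau$ if $\lambda(\alpha+2\beta)>1$, and to zero if $\lambda(\alpha+2\beta)<1$.

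No knowledge of $\beta$ is needed to be on the right side of it. The choice $\lambda=2$ works for all $\alpha\ge1/2$ and $\beta>0$. Any admissible $L$ with $L(u)/\log u\to\infty$ works for all $\alpha,\beta>0$.

### 3.3 Length of the intervals

For the logarithmic guard, the interval for $\alpha$ has length $O_P\{(\log n)^{\lambda\alpha/2}\epsilon_n\}$. If $|a(x)|\asymp e^{-\beta x}$, the proof gives the exact order
$$n^{-\beta/(\alpha+2\beta)}(\log n)^{\frac\alpha2\{\lambda-1/(\alpha+2\beta)\}},$$
whose first factor is the rate of Hall and Welsh (1984). A two-point argument of the kind they use shows that only the logarithm could be improved, by any method and at each individual density.

**Proposition 4.** *Let $f^*$ satisfy (S) with $\alpha>\underline\alpha$ and $\beta>\underline\beta$, and take $x_0$ and then $K$ large. Suppose intervals $J_n$ for the tail index have asymptotic coverage at least $\tau>1/2$ uniformly over $\mathcal F$. Then, for some $c>0$, $\liminf_n\Pr_{f^*}(|J_n|\ge c\,\epsilon_n)\ge\tau-1/2$.*

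*Proof.* Let $x_n$ be the largest integer with $r(x_n)\ge1$. By Lemma 1, $r(x_n)\le C$ and $\epsilon_n\le2|a(x_n)|$. For small $\delta>0$, define a hazard $\tilde h$ by $\tilde h=h$ up to $x_n$, and $\tilde h=\alpha+\delta a(x_n)+(1-\delta)a$ beyond $x_n$.

The new tail index is $\alpha+\delta a(x_n)$. The new departure function equals $a\{1+O(\delta)\}$ uniformly on $[x_0,\infty)$. Since $f^*$ satisfies the inequalities defining $\mathcal F$ with room to spare, the new density is in $\mathcal F$ for small $\delta$ and large $n$.

The Kullback–Leibler divergence between the two samples is
$$n\int\{h\log(h/\tilde h)-h+\tilde h\}\,S\le C\delta^2r(x_n)\le C\delta^2 .$$
By Pinsker's inequality, $J_n$ contains both indices with $f^*$-probability at least $2\tau-1-C\delta-o(1)$. Take $\delta$ small. ∎

## 4 Concluding remarks

A single posterior can give valid and nearly shortest tail intervals without a user-chosen threshold. Putting a prior on the threshold of a spliced model does not achieve this, because the tail is then estimated from the same data on which its misfit was only just tolerated.

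The guard interferes little with density estimation. The cells below the threshold have the posteriors they would have without any tail model. Above the threshold, the bounds in Appendix C give $\int_u^\infty(h_f-h)^2S=O_P(\log n/n)$ under (4).

The results have limits. Theorem 2 relies on the independence of the cells, and so does not cover bulk models such as kernel mixtures. Theorem 3 excludes slowly varying departures ($\beta=0$), light tails and dependent data. We do not know the smallest loss in length compatible with exact coverage under a fixed prior. Finally, all statements are asymptotic, the relevant quantities move on logarithmic scales, and we have not studied finite sample behavior.

## Appendix

Uniformity over $\mathcal F$ is proved by allowing $f^*\in\mathcal F$ to depend on $n$. Constants depend only on $\mathcal F$ and the prior, except in Appendix B, where $f^*$ is fixed.

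### A Auxiliary results

Let $s_n$ be the largest integer $s\ge x_0$ with $r(s)\ge\log n$. By Lemma 1,
$$ce^{-Cv}\le r(x+v)/r(x)\le Ce^{-(\alpha+2\underline\beta)v}\qquad(x\ge x_0,\ v\ge0).\tag{5}$$
Since $r(x_0)\asymp n$, it follows that
$$s_n\asymp\log n,\qquad r(s_n)\asymp\log n,\qquad|a(s_n)|\le n^{-c},\qquad k(s_n)\ge n^c.\tag{6}$$

For the uniform empirical distribution function $G_n$, the supremum over $0<z<1$ of $\sqrt n\,|G_n(z)-z|/\sqrt{z(1-z)}$ equals $\{1+o_P(1)\}\sqrt{2\log\log n}$ (Eicker, 1979; Jaeschke, 1979). Hence, with $\omega_n=2\sqrt{\log\log n}$, the event
$$\mathcal E_n=\{|R(x)-k(x)|\le\omega_nk(x)^{1/2}\text{ for all }x\}$$
has probability tending to one. For any fixed $D$, (5) and (6) give
$$\omega_nk(x)^{-1/2}=o(|a(x)|)\quad\text{uniformly over }x_0\le x\le s_n+D.\tag{7}$$

Let $\mathcal L_s^*$ and $\mathcal L_s^\alpha$ be the likelihoods of the excesses over $s$ under the true law and under the constant hazard $\alpha$.

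**Lemma 5.** *Use either prior. Let $s=s_n$, or let $s\ge x_0$ be a fixed integer, and put $J=[s,s+n^{-2}]$. With probability tending to one,*
$$\int_Jw\,d\pi\ge n^{-C}\pi(J)\,\mathcal L_s^\alpha\prod_{j<s}m_j,\qquad\mathcal L_s^*\le n\,e^{Cr(s)}\mathcal L_s^\alpha,$$
*where $C$ does not depend on $s$.*

*Proof.* With probability $1-O(1/n)$ no observation falls in $J$. A short cell $[s,u)$ then contributes $1/\{R(s)+1\}$.

Restrict the two tail parameters to within $1/n$ of the values that give the constant hazard $\alpha$. This set has prior probability at least $cn^{-2}$, and on it the hazard is $\alpha+O(1/n)$. On $\mathcal E_n$ we have $R(s)+E_{[s,\infty)}=O(n)$, so the likelihood is at least $c\mathcal L_s^\alpha$. This proves the first bound.

By Lemma 1, an excess over $s$ has density $\alpha e^{-\alpha v}\{1+O(|a(s)|)\}$. Its chi-square divergence from the exponential density is therefore $O(a(s)^2)$. As $R(s)$ is binomial, $\mathbb E(\mathcal L_s^*/\mathcal L_s^\alpha)\le e^{Cr(s)}$. Markov's inequality gives the second bound. ∎

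**Lemma 6.** *Use either prior, and suppose $\pi([s_n,s_n+n^{-2}])\ge n^{-C}\pi([s_n,\infty))$, as is implied by (T). Then there is an integer $D$ such that the posterior probability of $\{u\ge s_n+D\}$ tends to zero in probability.*

*Proof.* Let $b_j$ be the true conditional probability, given $R_j$, of the observed value of $R_{j+1}$. For $u\ge s_n+D$, (2) gives
$$\frac{w(u)}{\mathcal L^*_{s_n}\prod_{j<s_n}m_j}=V(u)\prod_{j=s_n}^{s_n+D-1}\frac1{(R_j+1)b_j}.$$
Here $V(u)$ is the ratio of the marginal density to the true density of the observations above $s_n$, given their allocation to these $D$ cells and to $[s_n+D,\infty)$. Thus $\mathbb E\,V(u)\le1$.

Given $R_j$, the count $R_{j+1}$ is binomial. It lies within $M\sqrt{R_j}$ of its mean with probability at least $1-M^{-2}$, and there are at most $2M\sqrt{R_j}+1$ such values. Hence
$$\Pr(b_j<\epsilon/\sqrt{R_j}\mid R_j)\le M^{-2}+(2M+1)\epsilon .$$
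The product is therefore $O_P(k(s_n)^{-D/2})$.

Integrate over $u\ge s_n+D$ and divide by the lower bound of Lemma 5. By (6), the posterior probability is $O_P(n^{C-cD})$, with $c$ and $C$ free of $D$. ∎

**Lemma 7.** *On $\mathcal E_n$, uniformly over $x_0\le u\le s_n+D$, the posterior given $u$ satisfies $S_f(u)/S(u)=1+o_P(|a(u)|)$.*

*Proof.* We have $S_f(u)=\prod_jq_j$, with independent beta factors. The mean of $q_j$ is $(R_{j+1}/R_j)\{1+O(1/R_{j+1})\}$, and its squared coefficient of variation is at most $1/R_{j+1}$. On $\mathcal E_n$, Lemma 1 gives $\sum_j1/R_{j+1}\le C/k(u)$. So $S_f(u)=n^{-1}R(u)\{1+O_P(k(u)^{-1/2})\}$. Now use (7). ∎

### B Proof of Theorem 2

**The threshold diverges.** Fix a large integer $u_0$. If $u\le u_0$, the model hazard above $u_0$ is $h_\theta$ for some $\theta\in\Theta$, since moving the origin only shrinks $\theta_2$ toward zero. No such hazard is the true one, because $h_\theta-\theta_1$ either vanishes or satisfies (S) with exponent 1.

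The log likelihood ratio of an excess has an envelope $C(1+v)$. By compactness and the uniform law of large numbers, there is $\delta>0$ such that, with probability tending to one, every GPD likelihood of the excesses over $u_0$ is at most $e^{-3\delta n}\mathcal L^*_{u_0}$. The prior average of the likelihood ratio contributed by $[1,u_0)$ has expectation at most one. Hence, with probability tending to one,
$$\int_{u\le u_0}w\,d\pi\le n\,e^{-3\delta n}\,m_0\,\mathcal L_1^* .$$

Choose a fixed integer $s$, with $\pi([s,s+n^{-2}])\ge cn^{-2}$, so large that the term $Cr(s)$ in Lemma 5 is at most $\delta n$. Kullback–Leibler support implies that $\prod_{1\le j<s}m_j$ is eventually at least $e^{-\delta n}$ times the true likelihood contributed by $[1,s)$ (Schwartz, 1965). Lemma 5 now gives $\int w\,d\pi\ge n^{-C}e^{-2\delta n}m_0\mathcal L_1^*$. So the posterior probability of $\{u\le u_0\}$ tends to zero.

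**The posterior given the threshold.** By Lemma 6, it remains to consider $u_0\le u\le s_n+D$. Work on $\mathcal E_n$, and write $a=a(u)$, $k=k(u)$ and $\hat S(v)=R(u+v)/k$. In this step, $o(\cdot)$ terms are made uniformly small by taking $u_0$ and then $n$ large.

Condition (S), Lemma 1 and dominated convergence give $\int_u^{u+v}a(x)\,dx=a\{(1-e^{-\beta v})/\beta+o(1)\}$ uniformly in $v\ge0$. Together with (7), this yields
$$\hat S(v)=e^{-\alpha v}\Big\{1-a\,\frac{1-e^{-\beta v}}\beta\Big\}+o(|a|)\,e^{-\alpha v/2}.\tag{8}$$

The GPD log likelihood of the excesses is $k\Lambda(\theta)$, where
$$\Lambda(\theta)=\hat S(0)\log h_\theta(0)+\int_0^\infty\{\partial_v\log h_\theta(v)-h_\theta(v)\}\,\hat S(v)\,dv.$$
The expression in braces and its first two $\theta$-derivatives are bounded. By (8), $\Lambda$ is therefore within $O(|a|)$, in the norm of $C^2(\Theta)$, of
$$\Lambda_0(\theta)=\int_0^\infty(\alpha\log h_\theta-h_\theta)\,e^{-\alpha v}dv.$$

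The function $\Lambda_0$ has the unique maximizer $\theta^0=(\alpha,0)$. Its Hessian there is $-\alpha\int gg^\top e^{-\alpha v}dv$, where $g(v)=(1/\alpha,-e^{-v})^\top$, and this matrix is negative definite. Consequently $\Lambda$ has an interior maximizer $\hat\theta$, and $\Lambda(\hat\theta)-\Lambda(\theta)\asymp|\theta-\hat\theta|^2$ on $\Theta$. Under the posterior, $\theta-\hat\theta=O_P(k^{-1/2})=o_P(|a|)$.

Substituting (8) and integrating by parts gives
$$\nabla\Lambda(\theta^0)=a\int_0^\infty g(v)\,e^{-(\alpha+\beta)v}dv+o(|a|).$$
Hence $\hat\theta-\theta^0=a(\kappa,-\kappa'/\alpha)+o(|a|)$, where
$$\frac\kappa\alpha+\frac{\kappa'}{\alpha+1}=\frac1{\alpha+\beta},\qquad\frac\kappa{\alpha+1}+\frac{\kappa'}{\alpha+2}=\frac1{\alpha+\beta+1}.$$
Solving gives the value of $\kappa$ in the theorem. Since $a$ is eventually of one sign, the posterior mass on one side of $\alpha$ tends to one.

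**Quantiles.** Put $d(p)=\log\{S(u)/p\}$. By (6), $d(p)\ge c\log n$ for $p\le p_n$. Lemma 1 gives $\log\bar Q(p)=u+d(p)/\alpha+O(|a|)$. Lemma 7 and $\theta_2=O_P(|a|)$ give $\log\bar Q_f(p)=u+d(p)/\theta_1+O_P(|a|)$. Both remainders are uniform in $p$. The difference is
$$-d(p)\,a\,\{\kappa/\alpha^2+o_P(1)\},$$
which has the same sign for all $p\le p_n$.

**Arbitrary integer thresholds.** Infinitely many $j$ satisfy $\pi(\{j\})\ge e^{-j}\pi([j,\infty))$, for otherwise $\pi([j,\infty))$ would not tend to zero. Under (S), $r(j+1)/r(j)\to e^{-(\alpha+2\beta)}$, so $s_n$ takes every large integer value. Lemma 6 applies along those $n$ for which $s_n$ is such a $j$. The first step needs only that $\pi$ has arbitrarily large atoms. ∎

### C Proof of Theorem 3

Condition (4) is not used until Step 3. For $I=[j,j')$ with integers $x_0\le j<j'\le\infty$, put
$$e_I=n\int_IS,\qquad\mu_I=\frac{\int_IaS}{\int_IS},\qquad\hat\theta_I=\frac{N_I}{E_I}.$$
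For any interval $I$, put $\hat\ell_I=\sup_\theta\ell_I(\theta)$.

By Lemma 1, $e_I\asymp k(j)$ and $\mu_I/a(j)\asymp1$. Also $S(x+1)/S(x)=e^{-\alpha}\{1+O(|a(j)|)\}$ on $I$. By (1), there is then a constant $j_0\ge x_0$ such that
$$|\mu_I|\le\underline\alpha/2,\qquad\mu_{I+1}/\mu_I\le e^{-\underline\beta/2}\qquad(j\ge j_0),\tag{9}$$
where $I+1$ is the unit shift of $I$.

On $\mathcal E_n$, whenever $k(j)\ge n^c$,
$$E_I=e_I\{1+O(\omega_nk(j)^{-1/2})\},\qquad\hat\theta_I=\alpha+\mu_I+O(\omega_nk(j)^{-1/2}).\tag{10}$$
Because $L(u)=o(u)$, this covers all $j\le t(s_n+D)$.

**Step 1: low thresholds are excluded.** Work on $\mathcal E_n$. We first show that
$$\log m_i\ge\hat\ell_{B_i}-C\log n\qquad(1\le i<s_n).\tag{11}$$
The maximizing hazard $\gamma=N_{B_i}/E_{B_i}$ is at most $R_i/R_{i+1}\le C$. The likelihood at $\gamma$ is the product of a binomial part and a within-cell part.

The factorial term in (2) is at least $(R_i+1)^{-1}$ times the maximum of the binomial part. The log of the truncated exponential density has derivative bounded by one in its rate. By (P), integrating over rates in $[\gamma,\gamma+1/n]$ therefore recovers at least $c/n$ times the within-cell part. This proves (11).

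Next let $j_0\le j\le s_n-2$. By (7), (9) and (10), $|\hat\theta_{B_j}-\hat\theta_{B_{j+1}}|\ge c|a(j)|$. Both log likelihoods have curvature of order $k(j)$ between these two estimates, so
$$\hat\ell_{B_j\cup B_{j+1}}\le\hat\ell_{B_j}+\hat\ell_{B_{j+1}}-c\,r(j).\tag{12}$$

Fix $u\le s_n-D$, with $D\ge3$. Choose $j\in\{u\vee j_0,\,(u\vee j_0)+1\}$ with $j+1\ne t(u)$. Then $B_j\cup B_{j+1}$ lies wholly in the guard or wholly in the tail.

In (3), bound each $\log m(I)$ by $\hat\ell_I$. Then split the guard and the tail at every integer up to $s_n$ except $j+1$. Splitting can only increase the sum of maximized log likelihoods. At most two segments remain above $s_n$, and by (5), (6) and (10) each has $\hat\ell_I-\ell_I(\alpha)\le C\log n$. Using (12),
$$\log w(u)\le\sum_{i<u}\log m_i+\sum_{i=u}^{s_n-1}\hat\ell_{B_i}+\log\mathcal L_{s_n}^\alpha+C\log n-c\,r(j).$$

Compare this with Lemma 5, using (11) and (T). Since $j\le u+j_0+1$, (5) gives $r(j)\ge ce^{\underline\alpha(s_n-u)}\log n$. Therefore
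$$\log\frac{\pi(u)w(u)}{\pi(s_n)w(s_n)}\le\{C(s_n-u)-ce^{\underline\alpha(s_n-u)}\}\log n.$$
For large $D$ the right side is at most $-(s_n-u)\log n$. Together with Lemma 6, this shows that the posterior concentrates on the set $\mathcal U=\{s_n-D,\dots,s_n+D\}$, whose size is bounded.

**Step 2: one threshold is selected.** Let $\mathcal G_x$ be the $\sigma$-field generated by the variables $\min(X_i,x)$. For $I=[j,j')$ define
$$M_I=N_I-\int_Ih(x)R(x)\,dx.$$
Given $\mathcal G_j$, this is a sum of $R(j)$ independent copies of $1(\xi<b)-\min(\xi,b)$, where $\xi$ is standard exponential and $b=\int_Ih$. These summands have mean zero, variance $1-e^{-b}$ and uniformly bounded third absolute moments. In particular, $M_I=O_P(k(j)^{1/2})$.

Let $I=[j,j')$ be the guard or the tail of some $u\in\mathcal U$. On $\mathcal E_n$,
$$N_I-\alpha E_I=M_I+\int_IaR=M_I+e_I\mu_I+O(\omega_n|a(j)|k(j)^{1/2}).$$
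By (6) and (10),
$$\hat\theta_I-\alpha=\mu_I+M_I/e_I+O_P(n^{-c}k(j)^{-1/2}).\tag{13}$$

Stirling's formula gives $\log m(I)=\hat\ell_I-\frac12\log e_I+O_P(1)$. Moreover,
$$\hat\ell_I-\ell_I(\alpha)=\frac{E_I(\hat\theta_I-\alpha)^2}{2\alpha}\{1+O(|\hat\theta_I-\alpha|)\}.$$
Since $e_I\mu_I^2=O(\log n)$, we obtain
$$\log m(I)=\ell_I(\alpha)-\tfrac12\log e_I+\frac{e_I\mu_I^2}{2\alpha}+\frac{\mu_IM_I}\alpha+O_P(1).\tag{14}$$
The second and third terms on the right are nonrandom.

Let $t_*=t(s_n-D)$, the smallest value of $t(u)$ on $\mathcal U$, and write $\mu_u=\mu_{[u,\infty)}$. As $L\to\infty$, we have $t_*-s_n\to\infty$ and $\mu_{[u,t(u))}=\mu_u\{1+o(1)\}$. The contribution to any $M_I$ from beyond $t_*$ is $O_P(k(t_*)^{1/2})=o_P(k(s_n)^{1/2})$. Every $\mu_I$ involved is $O(|a(s_n)|)$, and $|a(s_n)|k(s_n)^{1/2}\asymp\sqrt{\log n}$.

Insert (14) in (3) and subtract the term $\ell_{[s_n-D,\infty)}(\alpha)$, which is common to all $u\in\mathcal U$. The result is
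$$\log\{\pi(u)w(u)\}-\ell_{[s_n-D,\infty)}(\alpha)=W(u)+o_P(\sqrt{\log n}),\tag{15}$$
where
$$W(u)=A_u+\alpha^{-1}\mu_uM_{[u,t_*)}$$
and $A_u$ is $\mathcal G_u$-measurable. The terms $\log m_j$ with $j<u$ are part of $A_u$, so their form does not matter.

For $u<u'$ in $\mathcal U$, the difference $W(u')-W(u)$ is a $\mathcal G_{u'}$-measurable variable plus
$$\alpha^{-1}(\mu_{u'}-\mu_u)\,M_{[u',t_*)}.$$
By (9), $|\mu_{u'}-\mu_u|\ge c|a(s_n)|$. Given $\mathcal G_{u'}$, the displayed term thus has standard deviation at least $c\sqrt{\log n}$, with probability tending to one. The conditional Berry–Esseen theorem gives, for every $\epsilon>0$,
$$\Pr\{|W(u')-W(u)|\le\epsilon\sqrt{\log n}\}\le C\epsilon+o(1).$$

Let $\tilde u$ be the smallest maximizer of $W$ on $\mathcal U$. There are boundedly many pairs and $\epsilon$ is arbitrary. By (15), the posterior probability of $\{u=\tilde u\}$ tends to one, and $\hat u=\tilde u$ with probability tending to one. Note that $\tilde u$ is $\mathcal G_{t_*}$-measurable.

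**Step 3: the tail index.** Fix $u\in\mathcal U$, and put $t=t(u)$ and $I=[t,\infty)$. Given $u$, the posterior of $\theta$ is $\mathrm{Ga}(N_I+1,E_I+1)$. Since $N_I\to\infty$ and $\hat\theta_I\to\alpha$, its total variation distance from $N(\hat\theta_I,\hat\theta_I^2/N_I)$ tends to zero. With Step 2, this proves (a).

We have $N_I/k(t)\to1$ and $\alpha e_I/k(t)\to1$. So (13) gives
$$N_I^{1/2}\,\frac{\hat\theta_I-\alpha}\alpha=Z_u+\frac{N_I^{1/2}\mu_I}\alpha+o_P(1),\qquad Z_u=\frac{M_I}{N_I^{1/2}}.\tag{16}$$
The middle term is of exact order $r(t)^{1/2}$. By (5) and (6), $r(t)\le Cu\,e^{-(\alpha+2\underline\beta)L(u)}$, which tends to zero under (4).

Given $\mathcal G_t$, the variable $Z_u$ is asymptotically standard normal. Since $\{\tilde u=u\}\in\mathcal G_{t_*}\subset\mathcal G_t$,
$$\Pr(\tilde u=u,\ Z_u\le z)=\Pr(\tilde u=u)\,\Phi(z)+o(1).$$
Summing over $\mathcal U$ proves (b).

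Let $V_n$ be the posterior probability of $\{\theta\le\alpha\}$. By (a) and (b), $V_n$ is asymptotically uniform on $(0,1)$. The credible interval contains $\alpha$ exactly when $|V_n-1/2|\le\tau/2$, so its coverage tends to $\tau$.

For (d), note that $\hat k\asymp k(s_n)e^{-\alpha L(\hat u)}$ with probability tending to one. If $x\ge s_n$, then $k(x)^{-1/2}\ge k(s_n)^{-1/2}$. If $x_0\le x\le s_n$, then $|a(x)|\ge c|a(s_n)|\ge ck(s_n)^{-1/2}$. Hence $\epsilon_n\ge ck(s_n)^{-1/2}$, and (d) follows.

**Step 4: extreme quantiles.** Again fix $u\in\mathcal U$, and write $L=L(u)$. By (7) and (10), the gamma posterior of the guard satisfies $\vartheta-\alpha=O_P(|a(u)|)$. Since $S_f(t)=S_f(u)e^{-\vartheta L}$, Lemmas 1 and 7 give
$$\log\{S_f(t)/S(t)\}=O_P(L|a(u)|).$$

Put $d(p)=\log\{S(t)/p\}$, which is at least $c\log n$ for $p\le p_n$. Then
$$\log\bar Q_f(p)=t+\theta^{-1}\log\{S_f(t)/p\},\qquad\log\bar Q(p)=t+d(p)/\alpha+O(|a(t)|).$$
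Furthermore,
$$L\,|a(u)|\,k(t)^{1/2}\le CLe^{-\alpha L/2}\sqrt{\log n}=o(\log n).$$
Therefore, uniformly over $p\le p_n$,
$$\log\bar Q_f(p)-\log\bar Q(p)=d(p)\{\theta^{-1}-\alpha^{-1}+o_P(k(t)^{-1/2})\}.$$

By (a), the posterior probability that $\theta$ lies within $o(k(t)^{-1/2})$ of $\alpha$ tends to zero. So the posterior probability of $\{\bar Q_f(p)\ge\bar Q(p)\}$ equals $V_n+o_P(1)$, uniformly over $p\le p_n$. Outside an event of vanishing probability, the quantile intervals all cover when $|V_n-1/2|<\tau/2$, and all miss otherwise. This completes (c).

**Step 5: short guards.** Steps 1, 2 and 4, part (a) and expansion (16) do not use (4). Suppose (S) holds and $L(u)=1+\lfloor\lambda\log u\rfloor$. Then $r(x+1)/r(x)\to e^{-(\alpha+2\beta)}$ as $x\to\infty$, so for $u\in\mathcal U$,
$$r(t(u))=(\log n)^{1-\lambda(\alpha+2\beta)+o(1)} .$$
If $\lambda(\alpha+2\beta)<1$, the middle term of (16) diverges with a fixed sign. Thus $V_n$ tends to 0 or to 1 in probability, and all the coverages tend to zero. ∎
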